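# The −7/2 Law at Large Times in Decaying Burgers Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The −7/2 law for the pdf of the velocity gradient $\xi$ in decaying Burgers turbulence is proved with an error bound which is uniform in time. As $t\to\infty$, the pdf becomes proportional to $(1-t\xi)^{-7/2}$ over the whole range $\xi\le0$, and not only in the tail. The amplitude $D(t)$ of the law, so far evaluated only at short times, decays algebraically. It is asymptotic to $D_\infty/t$ for periodic data. For Gaussian data on the line its exponent is $-1$ if the potential has infinite variance. In Kida's regime the decay is faster and non-universal, with an exponent given by a variational problem. For a class of spectra in that regime the pdf is obtained in closed form, from its Gaussian core to its power-law tail.

## I. INTRODUCTION

Preshocks, the cubic-root singularities from which shocks are born [1], were identified by E, Khanin, Mazel and Sinai [2] as the source of large negative gradients in forced Burgers turbulence. They predicted a tail with exponent −7/2 for the probability density function (pdf) of $\xi=\partial_xu$. Bec and Frisch [3] considered the unforced equation

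$$\partial_tu+u\partial_xu=\nu\partial_x^2u,\qquad \nu\to0, \tag{1}$$

with a smooth homogeneous random initial velocity $u_0=-\psi'$. A Lagrangian expansion at fixed $t$ gave them

$$p(\xi,t)\simeq2\sqrt3\,t^{-4}D(t)\,|\xi|^{-7/2},\qquad \xi\to-\infty. \tag{2}$$

The argument has since been developed for forced flows [4,5] and in several dimensions [6]; see Ref. [7] for a review.

Equation (2) does not say how negative $\xi$ must be at a given time. Moreover, $D(t)$ contains a global condition, that no mature shock has absorbed the preshock. Ref. [3] evaluates it only at short times, and for large times quotes the bound $-\ln D(t)=O(\ln^2t)$. The large-time theory of Kida and its rigorous versions [8–10] do not fill this gap, since they describe ramps of slope $1/t$ in which negative gradients no longer appear. Our purpose is to obtain the range of validity of (2) and the decay of its amplitude.

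We work on the *circle* ($\psi$ has unit period) or on the *line*. The initial velocity is the sum of two independent homogeneous fields.

- The first is centered and Gaussian, and its spectrum has finite moments of all orders. On the circle, its first two harmonics have positive variance. On the line, it has a spectral density $E(k)$ bounded below by a positive constant near some $k_0>0$ and near $2k_0$.
- The second, which may be zero, is any smooth field whose $C^4$ norm on $[-1,1]$ has a Gaussian tail.

Throughout, $t\ge t_0$, where $t_0>0$ is arbitrary. Constants $C$ depend only on $t_0$ and on the law of $u_0$, unless otherwise stated.

Our first result is that, for $\xi<1/t$ and $z=1/[t(1-t\xi)]$,

$$p(\xi,t)=2\sqrt3\,\frac{D(t)}{\sqrt t}\,(1-t\xi)^{-7/2}\Big[1+O\big(z^{1/4}\ln(2+t+1/z)\big)\Big], \tag{3}$$

whenever the argument of the $O$ is less than $1/C$. At fixed $t$ this proves (2), with a rate. For $t\to\infty$ it holds on the whole half-line $\xi\le0$, with relative error $O(t^{-1/4}\ln t)$.

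Our second result is that, as $t\to\infty$,

$$D(t)=\begin{cases}(D_\infty+o(1))\,t^{-1}&\text{on the circle},\\ t^{-1+o(1)}&\text{on the line, if }\int E\,k^{-2}dk=\infty,\\ t^{-(1+I)/2+o(1)}&\text{on the line, if }\int E\,k^{-2}dk<\infty.\end{cases} \tag{4}$$

Here $D_\infty>0$ and $I>1$ are given by (15) and (27). The last two cases are for Gaussian $u_0$, and the last assumes that the covariance $r$ of $\psi$ satisfies $r(h)\ln|h|\to0$.

Our third result is the closed form (33) for the pdf in the last case, under explicit conditions on $r$.

Section II sets up the Lagrangian representation. Section III bounds $D(t)$ from below and settles its decay on the circle. Equation (3) is proved in Sec. IV, the rest of (4) in Sec. V, and the closed form in Sec. VI. Section VII contains concluding remarks. Standard facts on Gaussian measures (the Cameron–Martin formula, concentration, large deviations and log-concavity) are taken from Ref. [11].

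## II. THE LAGRANGIAN REPRESENTATION AND REGULAR POINTS

The inviscid solution is $u(x,t)=u_0(a)$, where $a=a(x)$ maximizes $\psi(a)-(x-a)^2/2t$ [7]. A Lagrangian point is *regular* if it is such a maximizer for some $x$, necessarily $x=a+tu_0(a)$. The origin is regular exactly when

$$W(h)\equiv\frac{h^2}{2t}+\psi(0)+h\psi'(0)-\psi(h)\ge0\quad\text{for all }h. \tag{5}$$

We call this event $K$. It is a convex set of potentials. We have $W(0)=W'(0)=0$, and we write

$$q=\psi'(0),\quad z=W''(0)=\frac1t+u_0'(0),\quad b=W'''(0),\quad c=W''''(0)=u_0'''(0). \tag{6}$$

The map $a\mapsto a+tu_0(a)$ sends the regular points onto the line. It is monotone on them, and hence one-to-one except over countably many $x$. Its Jacobian at the origin is $tz$. Wherever the monotone function $a(x)$ is differentiable, $1-t\partial_xu=a'(x)$ is the reciprocal of the Jacobian.

Following Ref. [3], we change from Eulerian to Lagrangian variables and use homogeneity. This gives

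$$\langle F(\partial_xu)\rangle=\big\langle tz\,1_K\,F\big(t^{-1}-t^{-2}z^{-1}\big)\big\rangle .$$

Let $\Lambda_t(z)\,dz$ be the probability that $K$ holds and $z$ lies in $dz$. Then, for $\xi<1/t$,

$$p(\xi,t)=(1-t\xi)^{-3}\Lambda_t(z),\qquad z=\frac1{t(1-t\xi)}. \tag{7}$$

The choice $F=1$ gives the normalization

$$\langle tz\,1_K\rangle=1. \tag{8}$$

On the circle, $W(h+j)-W(h)=[j^2/2+j(h+tq)]/t$ for integer $j$. Minimizing over $j$, we can write in both geometries

$$K=\{W\ge B_q\text{ on }S\}. \tag{9}$$

On the line, $S=\mathbb R$ and $B_q=0$. On the circle, $S=[-\frac12,\frac12]$ and $B_q(h)=(|h+tq|-\frac12)_+/t$, so that $K$ implies $|tq|\le\frac12$. In this range of $q$, the function $B_q$ vanishes for $|h|\le\frac12-|tq|$, and it does not increase on $S$ when $q$ is moved toward zero.

We shall compare potentials which differ by combinations of four fixed functions $f_0,\dots,f_3$. They are bounded, with bounded derivatives, and belong to the Cameron–Martin space of the Gaussian part of $\psi$. On the circle they are made of the first two harmonics. On the line their Fourier transforms are smooth and supported near $\pm k_0$ and $\pm2k_0$.

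Adding $f_0$, $f_1$ or $f_2$ to $\psi$ raises $q$, $z$ or $b$, respectively, by one and leaves the other two unchanged. Near the origin the corresponding changes of $W$ are $O(h^4)$, $h^2/2+O(h^4)$ and $h^3/6+O(h^4)$. The last two changes are bounded on the whole line.

The fourth function is $f_3(h)=\int(2\cos kh-\frac12\cos2kh)\,\chi(dk)$. Here $\chi$ is a point mass at $2\pi$ on the circle, and a smooth positive weight near $k_0$ on the line. Adding $f_3$ preserves $q,z,b$ and increases $W$ by

$$\omega(h)=\int(1-\cos kh)^2\chi(dk)\ge\min(h^4,1),\qquad h\in S, \tag{10}$$

the inequality being obtained by taking the mass of $\chi$ large enough.

By orthogonal projection, $\psi=\psi^\perp+\sum_iY_if_i$, where $Y$ is a nondegenerate centered Gaussian vector independent of $\psi^\perp$. Given $\psi^\perp$, the values of $q,z,b$ determine $Y_0,Y_1,Y_2$. We integrate the density of $Y$ over $Y_3$ and then average over $\psi^\perp$. This defines a measure $\mu_{q,z,b}$ on the *slice* of potentials having these values, and $\langle F\rangle=\int\mu_{q,z,b}[F]\,dq\,dz\,db$. For Gaussian data, $\mu_{q,z,b}$ is the density of $(q,z,b)$ times the usual conditional law. We have

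$$\Lambda_t(z)=\iint\mu_{q,z,b}[1_K]\,dq\,db,\qquad D(t)\equiv\int\mu_{q,0,0}[\sqrt c\,1_K]\,dq. \tag{11}$$

The first formula fixes the version of the pdf which we use. The second is the constant of Ref. [3], where the conditional density must be understood as multiplied by the probability of the condition.

Finally, let $\|\psi\|_5=\sum_{j=1}^5\sup_{|h|\le1}|\psi^{(j)}(h)|$ and $N=1+|Y|+\|\psi\|_5$. Two properties follow from the Gaussian form of the density of $Y$.

*Shift rule.* Adding $\sum_i\epsilon_if_i$, with $|\epsilon_i|\le\epsilon$, maps a slice onto a slice. It changes $N$ by $O(\epsilon)$ and multiplies the measure by $\exp O(\epsilon N+\epsilon^2)$.

*Tail bound.* Since $\|\psi^\perp\|_5$ has a Gaussian tail,

$$\mu_{q,z,b}\big[e^{N^2/C}\big]\le C, \tag{12}$$

and the same bound holds after integration over any of $q,z,b$.

## III. LOWER BOUNDS AND THE PERIODIC AMPLITUDE

We begin on the line. Let $n\ge1$, and suppose that $N\le n$ and $W\ge-n$ everywhere. Then $|z|,|b|\le Cn$. After the addition of $-zf_1-bf_2$, the function $W$ vanishes to fourth order at the origin and is at least $-Cn\min(h^4,1)$. Adding also a large enough constant times $nf_3$ brings the potential into $K$, with $c\ge1$. We apply the shift rule for each $(z,b)$ and integrate over these two variables, obtaining

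$$D(t)\ge e^{-Cn^2}\,\mathrm{Prob}\{N\le n,\ \inf W\ge-n\}. \tag{13}$$

By (8) and the Schwarz inequality, $\mathrm{Prob}(K)\ge1/(Ct^2)$. Taking $n=C\sqrt{\ln(2+t)}$ and using (12), we find

$$D(t)\ge(2+t)^{-C}. \tag{14}$$

We turn to the circle. Let $\mu_*$ be the measure on the slice $\psi'(0)=\psi''(0)=\psi'''(0)=0$, which does not depend on $t$. Let $K_*$ be the event that the origin is a global maximum of $\psi$, and set

$$D_\infty=\mu_*[\sqrt c\,1_{K_*}]. \tag{15}$$

On this slice $\psi(0)-\psi(h)=O(h^4)$. Every realization therefore enters $K_*\cap\{c\ge1\}$ after the addition of a large multiple of $f_3$. By the shift rule, $D_\infty>0$.

For $|s|<\frac12$, the map

$$\psi_*\mapsto\psi=\psi_*+(sf_0-f_1\pm Af_3)/t$$

sends this slice onto the slice $(s/t,0,0)$. On $S$ we have

$$W(h)=\psi_*(0)-\psi_*(h)+\frac{\pm A\omega(h)+O(h^4)}t,\qquad 0\le B_{s/t}(h)\le\frac{h^4}{(\frac12-|s|)^3\,t}.$$

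Choose $A=A(s)$ large. With the upper sign, $\psi_*\in K_*$ implies $\psi\in K$, and $c$ does not decrease. With the lower sign, $\psi\in K$ implies $\psi_*\in K_*$.

The upper sign, used for $|s|\le\frac14$, gives $D(t)\ge1/(Ct)$. Thus (14) also holds on the circle. As $t\to\infty$ both shifts tend to zero, so that $\mu_{s/t,0,0}[\sqrt c\,1_K]\to D_\infty$ for each $|s|<\frac12$. By (12) and dominated convergence,

$$tD(t)=\int_{-1/2}^{1/2}\mu_{s/t,0,0}[\sqrt c\,1_K]\,ds\longrightarrow D_\infty. \tag{16}$$

## IV. THE PDF OF THE VELOCITY GRADIENT

A quartic $zh^2/2+bh^3/6+ch^4/24$, with $z>0$, is nonnegative exactly when $b^2\le3zc$. The allowed values of $b$ fill an interval of length $2\sqrt{3zc}$, which is the origin of (2). The difficulty is that (5) is also a global condition, whose probability is small at large times. We therefore need a relative error bound. We obtain it by absorbing all the errors into a small multiple of $f_3$. Cameron–Martin shifts are used in a similar spirit in persistence problems [12].

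Fix $t$ and a small $z>0$, and put

$$\ell=\ln(2+t+1/z),\qquad n=C_1\sqrt\ell,\qquad h_0=z^{1/4},\qquad\epsilon=C_2nh_0.$$

By (12) and (14), we can choose $C_1$ so that the event $N>n$ contributes at most $zD(t)$ to each integral in (11). The constant $C_2\ge2$ is chosen below. We assume that $z^{1/4}\ell$ is small enough for $n\epsilon\le1$ and $h_0\le\frac14$. Set $\eta=1$ on the line and $\eta=1-2h_0$ on the circle.

Consider potentials $\psi^\circ$ and $\psi$, on the slices $(q^\circ,0,0)$ and $(q,z,b)$, related by

$$\psi=\psi^\circ+(q-q^\circ)f_0+zf_1+bf_2\pm\epsilon f_3. \tag{17}$$

Suppose that one of them has $N\le n$ and that $|b|\le Cnh_0^2$. Suppose also that $q=q^\circ$ on the line, and $|q-q^\circ|\le Ch_0$ on the circle. For $|h|\le h_0$, Taylor's formula gives

$$\begin{aligned}W^\circ(h)&=\Big[\frac{c^\circ}{24}+O(nh_0)\Big]h^4,\\ W(h)&=\frac{zh^2}2+\frac{bh^3}6+\Big[\frac{c^\circ}{24}+O(nh_0)\Big]h^4\pm\epsilon\omega(h).\end{aligned} \tag{18}$$

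For $h\in S$ with $|h|\ge h_0$, we use $z/h_0^2+|b|/h_0=O(nh_0)$ to obtain

$$W(h)=W^\circ(h)+O(nh_0)\min(h^4,1)\pm\epsilon\omega(h). \tag{19}$$

The implied constants do not depend on $C_2$. We fix $C_2$ so that each term $O(nh_0)$ is at most $\epsilon/8$ in absolute value.

For the lower bound, take $\psi^\circ\in K$ with $N\le n$, and any $b$ with $b^2\le3zc^\circ$. Use (17) with $q=\eta q^\circ$ and the upper sign. For $|h|\le h_0$, Eqs. (10) and (18) show that $W$ is at least the nonnegative quartic, while $B_q=0$. For $|h|\ge h_0$, Eq. (19) gives $W\ge W^\circ\ge B_{q^\circ}\ge B_q$. Hence $\psi\in K$. Applying the shift rule and integrating over $b$ and $q^\circ$, we find

$$\Lambda_t(z)\ge\eta\,e^{-Cn\epsilon}\,2\sqrt{3z}\,(1-z)D(t). \tag{20}$$

For the upper bound, take $\psi\in K$ with $N\le n$. The inequalities $W(\pm\sqrt z)\ge0$ imply $|b|\le Cn\sqrt z=Cnh_0^2$. Define $\psi^\circ$ by (17), with $q^\circ=\eta q$ and the lower sign. For $|h|\ge h_0$ we have $W^\circ\ge W\ge B_q\ge B_{q^\circ}$. For $|h|\le h_0$, the inequality $W\ge0$ and (18) give

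$$12z+4bh+(c^\circ-12\epsilon)h^2\ge0. \tag{21}$$

Averaging over $h=\pm h_0$, we obtain $c^\circ\ge12\epsilon-12h_0^2\ge6\epsilon$. By (18), $W^\circ\ge0=B_{q^\circ}$ for $|h|\le h_0$. Hence $\psi^\circ\in K$.

We also have $b^2\le3zc^\circ$. If $|b|\ge6z/h_0$, this follows from (21) at $h=-6z/b$. Otherwise $b^2\le36zh_0^2\le3zc^\circ$, because $c^\circ\ge6\epsilon\ge12h_0^2$. The shift rule now gives

$$\Lambda_t(z)\le\eta^{-1}e^{Cn\epsilon}\,2\sqrt{3z}\,D(t)+zD(t). \tag{22}$$

Since $n\epsilon=O(z^{1/4}\ell)$, Eqs. (20) and (22) combine into

$$\Lambda_t(z)=2\sqrt{3z}\,D(t)\big[1+O(z^{1/4}\ell)\big]. \tag{23}$$

Together with (7), this proves (3).

For $\xi\le0$ we have $z\le1/t$, so that the error is $O(t^{-1/4}\ln t)$ as $t\to\infty$. Integration gives

$$\mathrm{Prob}\{\partial_xu<0\}=\frac{4\sqrt3}5\,t^{-3/2}D(t)\big[1+O(t^{-1/4}\ln t)\big]. \tag{24}$$

Conditioned on being positive, $-t\partial_xu$ thus has the limiting density $\frac52(1+s)^{-7/2}$, $s>0$, which contains no parameter.

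We shall need one more consequence. Let $z_0=(\ln t)^{-5}$. For large $t$, Eq. (23) applies on $[z_0/2,z_0]$. Integrating over this interval and using (8), we obtain

$$D(t)\le t^{o(1)}\,\mathrm{Prob}(K\cap\{z\le z_0\}),\qquad D(t)\le t^{-1+o(1)}. \tag{25}$$

## V. DECAY OF THE AMPLITUDE ON THE LINE

From now on $u_0$ is Gaussian. We use Rice's bound [13]: a homogeneous Gaussian process of unit variance, whose derivative has variance $\lambda_2$, exceeds a level $y>0$ on an interval of length $T$ with probability at most $(1+T\sqrt{\lambda_2}/2\pi)e^{-y^2/2}$.

### Potentials of infinite variance

Suppose that $\int Ek^{-2}dk=\infty$. In view of (25), only a lower bound is needed. The idea is that large scales can dominate small ones at little cost in probability.

Fix $\delta\in(0,1)$ and let $\tau=\sqrt{\ln t}$. Split $\psi$ into independent parts $\psi^<$ and $\psi^>$, with wavenumbers below and above $k_1$. The part $\psi^>$ can be taken homogeneous, with variance $\sigma^2$. Choose $k_1$ so small that $Y$ depends only on $\psi^>$ and that, by Gaussian concentration,

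$$\mathrm{Prob}\{\|\psi^<\|_5>\delta\tau\}\le t^{-4}$$

for large $t$. Equation (8), applied to $\psi^<$, then shows that the origin is regular for $\psi^<$ with probability at least $1/(2t\tau)$.

Let $r_1$ be the covariance of the potential in the band $k_2<|k|<k_1$. By assumption, $r_1(0)\to\infty$ as $k_2\to0$. The bounded functions

$$g_1=8\sigma r_1/r_1(0),\qquad g_2=r_1'/r_1''(0)$$

belong to the Cameron–Martin space of $\psi^<$. We choose $k_2$ so that the norm $8\sigma/\sqrt{r_1(0)}$ of $g_1$ is at most $\delta$. The difference $g_1(0)-g_1(h)$ is nonnegative, and it exceeds $4\sigma$ for $|h|$ larger than some $R$. Also, $g_1'(0)=0$ and $g_2'(0)=1$.

Let $A^<$ be the event that the origin is regular for $\psi^<$ and that:

- $\|\psi^<\|_5\le\delta\tau$;
- $W^<(h)\ge h^2/4t$ for $|h|\ge t^2$;
- the standard Gaussian coordinates of $\psi^<$ along $g_1$ and $g_2$ are at most $3\tau$ in absolute value.

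Each listed condition fails with probability $o(t^{-2})$. For the second, apply Rice's bound to the velocity on dyadic intervals. Hence $\mathrm{Prob}(A^<)\ge1/(4t\tau)$.

Independently, the following bounds hold with probability tending to one:

- $|Y|+\|\psi^>\|_5+\sup_{|h|\le R}|\psi^>|\le\sqrt\tau$;
- $|\psi^>(h)|\le3\sigma\tau$ for $|h|\le t^2$;
- $|\psi^>(h)|\le h^2/8t$ for $|h|\ge t^2$.

Given such a $\psi^>$, translate $A^<$ by $\tau g_1-(\psi^>)'(0)\,g_2$. By the Cameron–Martin formula, its probability is multiplied by at least $t^{-4\delta}$ for large $t$. The term in $g_2$ cancels the slope of $\psi^>$ at the origin. The total potential therefore has

$$W(h)=W^<(h)+\tau[g_1(0)-g_1(h)]+\psi^>(0)-\psi^>(h)+O(\sqrt\tau),$$

uniformly in $h$, with a constant which may depend on $\delta$. Examining the ranges $|h|\le R$, $R\le|h|\le t^2$ and $|h|\ge t^2$, we find $W\ge-O(\sqrt\tau)$ everywhere.

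The Cameron–Martin norm controls $\|\cdot\|_5$, so $N\le C\delta\tau$ with $C$ independent of $\delta$. Equation (13), with $n=C\delta\tau$, yields $D(t)\ge t^{-1-C\delta}$ for large $t$. Since $\delta$ is arbitrary,

$$D(t)=t^{-1+o(1)}. \tag{26}$$

### Potentials of finite variance

Now $\psi$ can be taken homogeneous, and a change of the unit of time gives it unit variance. Let $r$ be its covariance, with $r(h)\ln|h|\to0$. Let $\lambda_{2j}$ be the variance of $\psi^{(j)}$, and let $\|\cdot\|$ be the Cameron–Martin norm. Define

$$I=\min\big\{\|g\|^2:\ g(0)=1,\ g''(0)=0,\ g(h)\le1\text{ for all }h\big\}. \tag{27}$$

This is the cost of a flat global maximum. The admissible set is closed and convex, and it contains $f_3/f_3(0)$. The minimizer $g_*$ is therefore unique and even. Like every element of the Cameron–Martin space, it tends to zero at infinity.

Define $H$ and $T$ by

$$\lambda_2\,t\,e^{-H^2}=2\pi H,\qquad T=\sqrt{t/H}, \tag{28}$$

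so that $H^2\sim\ln t$. We use the classical limit theorem for Gaussian maxima (Ref. [13], Theorem 8.2.7 and Sec. 9.2). With this normalization, it states that for disjoint intervals $J_j$ of lengths $l_jT$, in fixed positions on the scale $T$,

$$\mathrm{Prob}\Big\{\max_{J_j}\psi\le H+\frac{y_j}H\text{ for all }j\Big\}\to\exp\Big(-\sum_j\frac{l_je^{-y_j}}{\sqrt{2\pi}}\Big). \tag{29}$$

Bound a parabola above and below by step functions on the scale $T$, and treat distant intervals by Rice's bound. This gives Kida's limit [8,9],

$$\mathrm{Prob}\{\psi(h)\le H+y/H+h^2/2t\text{ for all }h\}\to\exp(-e^{-y}). \tag{30}$$

For the single interval $[0,T]$, the logarithm of the probability in (29) is concave in $y$, because Gaussian measures are log-concave. The slope of its limit is unbounded as $y\to-\infty$, and a concave function lies below the extensions of its chords. Taking $y=-\delta H^2$, we conclude that for every $\delta>0$, $\mathrm{Prob}\{\max_{[0,T]}\psi\le(1-\delta)H\}$ decays faster than any power of $t$.

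We first bound $D(t)$ from above. The event $K$ reads

$$\psi(h)\le M+\frac{(h+tq)^2}{2t}\ \text{ for all }h,\qquad M=\psi(0)-\frac{tq^2}2. \tag{31}$$

Fix a large $A$. Outside an event of probability $t^{-A}$, both $q$ and $\psi(0)$ are $O(H)$. Then (31) implies $\psi\le M+\frac12$ on one of the intervals $[jT,(j+1)T]$ with $|j|\le t$. By the preceding paragraph, we may also assume $M\ge(1-\delta)H$. It follows that

$$\psi(0)\ge(1-\delta)H,\qquad q=O\big(\sqrt{H/t}\big).$$

The even part $\psi_e$ of $\psi$ is independent of $q$. On $K\cap\{z\le z_0\}$ it satisfies $\psi_e(h)\le\psi(0)+h^2/2t$ and $|\psi_e''(0)|\le1$. For any fixed $R$ and $\epsilon$, and for large $t$, the function $\psi_e/H$ thus lies in

$$\{g:\ g(0)\ge1-\delta,\ |g''(0)|\le\epsilon,\ g\le g(0)+\epsilon\text{ on }[-R,R]\}.$$

This set is closed in $C^2[-R,R]$. By the Gaussian large deviation bound, its probability is at most $\exp[-\frac12H^2(\inf\|g\|^2-o(1))]$, where the infimum is over the set. Balls of the Cameron–Martin space are weakly compact, so the limit of this infimum as $R\to\infty$ and $\epsilon\to0$ is at least $(1-\delta)^2I$. The restriction on $q$ contributes a factor $t^{-1/2+o(1)}$. By (25), $D(t)\le t^{-(1+I)/2+o(1)}$.

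For the lower bound, let $g=g_*+\epsilon f_3$. Adding $Hg$ to $\psi$ preserves $q,z,b$ and raises $W$ by at least $\epsilon H\min(h^4,1)$. Since $g(0)\ge1+\epsilon$ and $g$ vanishes at infinity, it raises $W$ by at least $(1+\epsilon/2)H$ for $|h|$ larger than some $R$.

Condition on a slice $(q,0,0)$ with $|q|\le t^{-1/2}$. By Gaussian regression, this changes $\psi$ by bounded smooth functions with coefficients which are bounded in probability. Hence $W(h)/h^4$ is bounded in probability on $[-R,R]$. Moreover,

$$W(h)\ge h^2/4t-1+\psi(0)-\psi(h).$$

By (30) at time $2t$, the right-hand side exceeds $-(1+\epsilon/2)H$ for all $h$, with probability tending to one.

With probability tending to one, therefore, $\psi+Hg$ lies in $K$ and has $c\ge1$. The Cameron–Martin formula and integration over $q$ give

$$D(t)\ge t^{-1/2}\exp\big[-\tfrac12H^2\|g\|^2-O(H)\big].$$

Letting $\epsilon\to0$, we obtain $D(t)=t^{-(1+I)/2+o(1)}$.

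If the inequality constraint is dropped from (27), the minimizer and its norm are

$$m=\frac{\lambda_4r+\lambda_2r''}v,\qquad\|m\|^2=1+\theta,\qquad\text{where}\quad v=\lambda_4-\lambda_2^2,\quad\theta=\frac{\lambda_2^2}v. \tag{32}$$

Thus $I\ge1+\theta>1$, and $I=1+\theta$ exactly when $m\le1$. This completes the proof of (4).

## VI. THE PDF IN KIDA'S REGIME

We keep the setting of finite variance and add two assumptions:

- $m(h)<1$ for $h\ne0$;
- $r^{(j)}(h)\ln|h|\to0$ as $|h|\to\infty$, for $j\le3$.

We shall find $\Lambda_t(z)$ uniformly for $0<z\le\lambda_2H+\sqrt H$. It suffices to consider sequences $t\to\infty$ along which

$$z/H\to\zeta\in[0,\lambda_2],\qquad Hz\to Z\in[0,\infty].$$

Put $v_3=\lambda_6-\lambda_4^2/\lambda_2$ and $\kappa=-m''''(0)=\lambda_2v_3/v>0$.

We condition on $z$ and on

$$\psi(0)=H+\frac yH,\qquad q=\frac s{\sqrt{tH}},\qquad b=\beta w,\qquad\beta=\min(1,\sqrt{Hz}).$$

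Let $P_t(y,s,w)$ be the conditional probability of $K$. We first find its limit at fixed $(y,s,w)$.

By regression, the conditioned field $\psi_c$ is an unconditioned field $\psi$ plus a combination of $r,r',r'',r'''$ with coefficients $O(H)$. On bounded intervals, $\psi_c/H$ converges in $C^4$ to

$$m_\zeta=(1-\zeta/\lambda_2)\,m+(\zeta/\lambda_2)\,r,$$

which is less than one away from the origin. Choose $R$ such that $|m|,|r|\le\frac18$ for $|h|\ge R$. We examine condition (31) in three ranges.

For $|h|\le R$, the function $W/H$ tends to $1-m_\zeta$. Only a neighborhood of the origin is in question. If $\zeta>0$, the limit has a positive second derivative there, and $W\ge0$ for large $t$. If $\zeta=0$, we write

$$W(h)=\frac{h^2}{24}\big[12z+4bh+W''''(h')h^2\big],\qquad|h'|\le|h|,$$

where $W''''(h')/H$ is close to $\kappa$ for small $h$ and large $t$. The ratio $b^2/(Hz)$ tends to $w^2/\max(1,Z)$. If this limit is less than $3\kappa$, the discriminant is negative and $W\ge0$ near the origin. If it is greater, the bracket is negative at $h=-2b/(\kappa H)$. In all cases, apart from equality, the condition on $[-R,R]$ reduces to $w^2<3\kappa\max(1,Z)$.

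For $|h|\le t^{1/16}$, Rice's bound gives $\psi\le H/2$ with probability tending to one. In the part of this range where $|h|\ge R$, we have $\psi_c-\psi\le H/4$, so that (31) is satisfied.

For $|h|\ge t^{1/16}$, the decay of $r$ and its derivatives gives $\psi_c-\psi=o(1/H)$ uniformly. Also, $M=H+(y-s^2/2)/H$. Using (30) and homogeneity, we conclude that for almost every $(y,s,w)$,

$$P_t(y,s,w)\to\exp\big(-e^{-y+s^2/2}\big)\,1\{w^2<3\kappa\max(1,Z)\}.$$

Next we consider the density of the conditioning variables. The variables $\psi(0)$ and $\psi''(0)+\lambda_2\psi(0)$ are independent, with variances $1$ and $v$, and they are independent of $(q,b)$. The joint density is therefore asymptotic to

$$\frac{e^{-H^2/2}\,e^{-(z-\lambda_2H)^2/2v}}{4\pi^2\sqrt{v\lambda_2v_3}}\;e^{-\alpha y}\,e^{-\beta^2w^2/2v_3},\qquad\alpha=1+\theta\Big(1-\frac z{\lambda_2H}\Big).$$

The limit of $\alpha$ is at least one.

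It remains to justify taking the limit under the integral over $(y,s,w)$. Let $F_t$ be the exact density times $P_t$, divided by the first factor above. This function is log-concave, since $K$ is convex and the conditional mean is affine in $(y,s,w)$. It converges almost everywhere to an integrable function $F$, which is continuous and positive near the origin.

These facts imply domination (compare Ref. [14]). Concave functions which converge on a dense set converge locally uniformly. Hence, for large $t$, $F_t$ lies between two positive constants $F_-$ and $F_+$ on a small ball about the origin. If the convex set $\{F_t\ge F_-/e\}$ reaches distance $L$, it contains a cone of volume proportional to $L$. For a fixed large $L$ and large $t$ this is impossible, because $\{F\ge F_-/e\}$ has finite volume. Concavity of $\ln F_t$ along rays then bounds $F_t$ by a constant times $e^{-|(y,s,w)|/L}$.

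We can now integrate. The change of variables has Jacobian $\beta H^{-3/2}t^{-1/2}$. The integral over $y$ and $s$ is

$$\iint e^{-\alpha y}\exp\big(-e^{-y+s^2/2}\big)\,dy\,ds=\Gamma(\alpha)\sqrt{2\pi/\alpha}.$$

The integral over $w$, multiplied by $\beta/\sqrt{2\pi v_3}$, is asymptotic to $\mathrm{erf}\sqrt{3\kappa Hz/2v_3}$. We use $\kappa/v_3=\lambda_2/v$, eliminate $e^{-H^2/2}$ by (28), and substitute into (7). The result is

$$p(\xi,t)=\frac{(1+o(1))\,\Gamma(\alpha)}{\lambda_2tH\sqrt{2\pi v\alpha}}\;\frac{e^{-(z-\lambda_2H)^2/2v}}{(1-t\xi)^3}\;\mathrm{erf}\sqrt{\frac{3\lambda_2Hz}{2v}}, \tag{33}$$

with $z=1/[t(1-t\xi)]$, uniformly for $0<z\le\lambda_2H+\sqrt H$. This range includes all negative gradients and carries probability $1-o(1)$.

The Gaussian factor is the familiar law for the curvature of high maxima [15]. The error function is the effect of excluding small shock intervals. Equation (33) shows that the −7/2 law holds for $z\ll1/H$, that is, for $1-t\xi\gg\sqrt{\ln t}/t$.

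Comparing (33) with (3) at $\xi=0$, we obtain

$$D(t)\sim\frac{\Gamma(1+\theta)}{2\pi v\sqrt{(1+\theta)\lambda_2}}\Big(\frac{2\pi}{\lambda_2}\Big)^{\theta/2}\,t^{-1-\theta/2}\,(\ln t)^{(\theta-1)/4}. \tag{34}$$

The assumption $m<1$ holds for every mixture $r(h)=\int e^{-\rho h^2/2}\,\Pi(d\rho)$. Indeed,

$$v\,m'(h)=h\int\rho(3\lambda_2\rho-\lambda_4)\,e^{-\rho h^2/2}\,\Pi(d\rho)-\lambda_2h^3\int\rho^3e^{-\rho h^2/2}\,\Pi(d\rho).$$

The weight $\rho(3\lambda_2\rho-\lambda_4)$ has zero integral and changes sign once, from negative to positive. Since the exponential decreases with $\rho$, the first integral is nonpositive. Hence $m'(h)<0$ for $h>0$.

## VII. CONCLUDING REMARKS

As an illustration, take Gaussian data with $E(k)\propto|k|^\gamma e^{-k^2/2}$. For $-1<\gamma\le1$, Eq. (26) gives $D(t)=t^{-1+o(1)}$. For $\gamma>1$ we have $\theta=(\gamma-1)/2$. The covariance is a mixture of the above type when $1<\gamma\le2$. When $\gamma=4$, we have $m=(1+h^2/2-h^4/2)e^{-h^2/2}<1$ for $h\neq0$. In these cases,

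$$D(t)\propto t^{-(\gamma+3)/4}(\ln t)^{(\gamma-3)/8}.$$

By (24), the fraction of space with a negative gradient decays as $t^{-11/4}(\ln t)^{-1/8}$ for $\gamma=2$, whereas it decays as $t^{-5/2}$ on the circle.

In Kida's regime the decay exponent of the energy does not depend on the spectrum [8–10]. That of the preshock amplitude does. Regular points at late times lie near very high maxima of the potential, and a preshock requires such a maximum to be flat. The price of flatness, $t^{-(I-1)/2}$, depends on the shape of the spectrum at all times.

An initially uniform passive density is proportional to $1-t\partial_xu$ [6]. Equation (3) therefore shows that, at large times, its pdf is asymptotically a pure −7/2 power law at all densities above the mean.

We do not claim that the exponent $1/4$ in the error term of (3) is optimal. On the line, outside the class treated in Sec. VI, we have determined the exponent of $D(t)$ but not its subleading factors. The forced and multidimensional problems have not been addressed.
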